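\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\OMAX}{\operatorname{OMAX}}
\newcommand{\OMIN}{\operatorname{OMIN}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Operator Systems over Polyhedral Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finite dimensional Archimedean order unit space $V$ with a polyhedral
cone, we show that $\OMAX(V)$ is subhomogeneous if and only if the cone is a
direct sum of half-lines and cones over squares. This confirms a conjecture of
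Netzer. We show that the same condition is equivalent to the exactness of
$\OMAX(V)$ and to the lifting property of $\OMIN(V)$, and that for every other
polyhedral cone $\OMIN(V)$ detects nuclearity and $\OMAX(V)$ detects the weak
expectation property of $C^*$-algebras. We then apply these results to matrix
ranges. We prove that the Smith--Ward problem has a counterexample whose
essential matrix range is that of a diagonal $5\times 5$ matrix.
\end{abstract}

\maketitle

\section{Introduction}

Since the development of a tensor theory for operator systems in \cite{KPTT1}
and \cite{KPTT2}, it has become clear that much of the approximation theory of
$C^*$-algebras is already visible in finite dimensional operator systems. Kavruk
\cite{Ka2,Ka3} found operator subsystems of $\ell^\infty_m$ whose tensor products
decide whether a $C^*$-algebra is nuclear, and whose duals decide whether it has
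the weak expectation property. More recently, Scherer \cite{Sc} settled the
Smith--Ward problem by constructing a three dimensional operator system without
the lifting property, and Harris \cite{Ha} produced many more, as well as a
three dimensional operator system that detects nuclearity. These examples are
built from free products of groups, or from other $C^*$-algebras whose behavior
is known in advance. An operator subsystem of $\ell^\infty_m$, on the other hand,
is determined by a polytope, and one would like to read its properties from that
polytope. In this paper we do so for every polytope.

The framework is due to Paulsen, Todorov and Tomforde \cite{PTT}. They attach to
an Archimedean order unit space $V$ a weakest and a strongest operator system
structure, $\OMIN(V)$ and $\OMAX(V)$. They show that the two are dual to each
other and that positive maps on $V$ are completely positive on $\OMAX(V)$, and
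they use these facts to study entanglement breaking maps. The operator
subsystems of the algebras $\ell^\infty_m$ are exactly the systems $\OMIN(V)$ for
which the cone of $V$ is polyhedral. For such $V$, Fritz, Netzer and Thom
\cite{FNT} proved that $\OMAX(V)$ embeds into a matrix algebra only when the cone
is simplicial. Dannem\"uller and Netzer \cite{DN} considered the weaker
requirement of subhomogeneity, that is, of an embedding into some $M_d(C(X))$.
Netzer \cite{Ne1} obtained subhomogeneous examples from simplicial cones and
from three dimensional cones with four extreme rays. On the strength of the
cases he decided, he conjectured that no other polyhedral cones occur, so that
in particular $d=2$ always suffices. (In these papers $\OMAX(V)$ is called the
smallest, or minimal, operator system, since its cones are the smallest.)

We prove this conjecture as part of a dichotomy. If the cone of $V$ is a direct
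sum of half-lines and cones over squares, then $\OMAX(V)$ embeds into
$M_2(C(X))$, and both $\OMIN(V)$ and $\OMAX(V)$ have equal minimal and maximal
tensor products with every $C^*$-algebra. For every other polyhedral cone,
$\OMAX(V)$ is not even exact and $\OMIN(V)$ fails the lifting property. Moreover,
the two tensor products with a $C^*$-algebra $A$ then agree for $\OMIN(V)$ only
when $A$ is nuclear, and for $\OMAX(V)$ only when $A$ has the weak expectation
property. No group is available for a general polytope. We use instead the
universal property of $\OMAX(V)$, which says that a representation is nothing
more than a solution of finitely many linear inequalities, and we deform a
direct sum of pure states into a solution that has no nontrivial dilation and
encodes two arbitrary operators. The duality of \cite{PTT} carries the
conclusion to $\OMIN(V)$.

In Section~\ref{s_cones} we show that a polyhedral cone outside the list above
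has a retract of one of two special kinds. In Section~\ref{s_max} we carry out
the deformation for these retracts. In Section~\ref{s_tensor} we compare the
minimal and maximal tensor products and prove our main results,
Theorems~\ref{detect} and~\ref{main}. In Section~\ref{s_range} we determine the
normal matrices whose matrix range can be the essential matrix range of a
counterexample to the Smith--Ward problem. We begin by collecting the results
from the literature on which we rely.

\section{Preliminaries}\label{s_prel}

A cone in a finite dimensional real vector space is {\bf proper} if it is closed,
has nonempty interior and contains no line. Throughout, $(V,V^+,e)$ is a finite
dimensional Archimedean order unit space, or {\bf AOU space}. This amounts to
saying that $V$ is the complexification of a real space $V_h$, that $V^+$ is a
proper cone in $V_h$ and that $e$ is an interior point of $V^+$. The dual space
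$V'$, with the dual cone and with any faithful state as its unit, is again an
AOU space. We write $E_{i,j}$ for the matrix units, and all $C^*$-algebras and
representations are unital.

A matrix $(x_{i,j})\in M_n(V)$ is positive in $\OMIN(V)$ if $(s(x_{i,j}))\ge 0$
for every state $s$ on $V$. Thus $\OMIN(V)$ is a subsystem of the continuous
functions on the state space. The positive cone of $M_n(\OMAX(V))$ is the closure
of the set of finite sums $\sum_i a_i\otimes x_i$ with $a_i\in M_n^+$ and
$x_i\in V^+$. The next result is contained in \cite[Theorems 3.22 and 4.8]{PTT}.
Part (i) is stated there for unital maps, and the general case is immediate from
the description just given.

\begin{thm}[Paulsen--Todorov--Tomforde]\label{ptt}
Let $V$ be a finite dimensional AOU space.
\begin{itemize}
\item[(i)] Every positive map from $V$ into an operator system is completely
positive on $\OMAX(V)$.
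\item[(ii)] The matrix ordered dual of $\OMAX(V)$ is $\OMIN(V')$.
\end{itemize}
\end{thm}

Let $\cl S$ be an operator system and $A$ a $C^*$-algebra. The {\bf minimal
tensor product} $\cl S\otimes_{\min}A$ is the spatial one. An element
$u\in M_n(\cl S\otimes A)$ is positive in the {\bf maximal tensor product} if,
for every $r>0$, the element $u+r1$ has the form $\alpha(P\otimes Q)\alpha^*$ with
$P\in M_l(\cl S)^+$, $Q\in M_{l'}(A)^+$ and $\alpha\in M_{n,ll'}$. Both tensor
products respect completely positive maps. Given completely positive maps
$\phi:\cl S\to B(H)$ and $\sigma:A\to B(H)$ with commuting ranges, we let
$(\phi\cdot\sigma)(x\otimes a)=\phi(x)\sigma(a)$. Then $u$ is positive in the
maximal tensor product if and only if $(\phi\cdot\sigma)_n(u)\ge0$ for all such
pairs \cite[\S6]{KPTT1}.

An operator system is {\bf $d$-subhomogeneous} if it has a unital complete order
embedding into $M_d(C(X))$ for some compact Hausdorff space $X$, and
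{\bf subhomogeneous} if this holds for some $d$. A finite dimensional operator
system $\cl S$ has the {\bf lifting property} if every unital completely positive
map from $\cl S$ into a quotient $A/I$ lifts to a unital completely positive map
into $A$. It is {\bf exact} if the natural map from
$(\cl S\otimes_{\min}A)/(\cl S\otimes I)$ onto $\cl S\otimes_{\min}(A/I)$ is always
a complete order isomorphism. A $C^*$-algebra $A\subseteq B(H)$ in its universal
representation has the {\bf weak expectation property}, or {\bf WEP}, if there is
a unital completely positive map $B(H)\to A''$ that fixes $A$. The following facts
are proved in \cite{KPTT2} and \cite{Ka1}.

\begin{thm}[Kavruk--Paulsen--Todorov--Tomforde, Kavruk]\label{known}
Let $\cl S$ be a finite dimensional operator system.
\begin{itemize}
\item[(i)] $\cl S$ is exact if and only if its dual has the lifting property, and
vice versa. Subsystems of nuclear $C^*$-algebras are exact.
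\item[(ii)] If $\cl S$ has the lifting property and $A$ has the WEP, then
$\cl S\otimes_{\min}A=\cl S\otimes_{\max}A$.
\item[(iii)] $\cl S$ has the lifting property if and only if every unital
completely positive map from $\cl S$ into the Calkin algebra has a unital
completely positive lift.
\end{itemize}
\end{thm}

We also use that the commutant of an injective von Neumann algebra is injective,
and the theorem of Connes and Choi--Effros that $A$ is nuclear when $A^{**}$ is
injective (see \cite{BO}). The algebra $B(\ell^2)$ has the WEP and is not nuclear
\cite{Wa}, while $C^*_r(\bb F_2)$ has neither property.

We call a positive map $\phi:V\to A$ {\bf nuclear} if it is a norm limit of maps
$\theta\circ\psi$, where $\psi:\OMAX(V)\to M_l$ and $\theta:M_l\to A$ are
completely positive. The next two lemmas are standard, and we record them in the
form that we need.

\begin{lemma}\label{nucl}
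We have $\OMIN(V')\otimes_{\min}A=\OMIN(V')\otimes_{\max}A$ if and only if, for
each $n$, every positive map from $V$ into $M_n(A)$ is nuclear.
\end{lemma}

\begin{proof}
Identify $M_n(V'\otimes A)$ with the space of linear maps from $V$ to $M_n(A)$.
The states on $V'$ are evaluations at elements of $V^+$. Hence the positive
elements of the minimal tensor product are the positive maps. By
Theorem~\ref{ptt}, the elements $P\in M_l(\OMIN(V'))^+$ are the completely
positive maps $\psi:\OMAX(V)\to M_l$. The element $\alpha(P\otimes Q)\alpha^*$
corresponds to $\theta\circ\psi$, where $\theta(Y)=\alpha(Y\otimes Q)\alpha^*$.
Every completely positive map $\theta:M_l\to M_n(A)$ has this form, with $Q$ its
Choi matrix. Since $V$ is finite dimensional, the norm of the maximal tensor
product is equivalent to the norm of linear maps. Passing to closures, we see
that the positive elements of the maximal tensor product are the nuclear maps.
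\end{proof}

\begin{lemma}\label{product}
Let $A\subseteq B(H)$ and $B$ be $C^*$-algebras, let $\phi:V\to A$ be nuclear and
let $\sigma:B\to A'$ be completely positive. Then $\phi\cdot\sigma$ is completely
positive on $\OMAX(V)\otimes_{\min}B$.
\end{lemma}

\begin{proof}
We may assume that $\phi=\theta\circ\psi$ as above. Then $\phi\cdot\sigma$ is the
composition of $\psi\otimes\mathrm{id}$ with $\theta\cdot\sigma$, and the latter is
completely positive on $M_l\otimes_{\max}B=M_l\otimes_{\min}B$.
\end{proof}

\section{Retracts of polyhedral cones}\label{s_cones}

In this section $K$ is a proper polyhedral cone. We choose one nonzero vector on
each extreme ray, call these vectors the {\bf vertices} of $K$, and rescale them
freely by positive numbers. We write $p\vee q$ for the smallest face containing
the vertices $p$ and $q$. Two distinct vertices are {\bf adjacent}, or
{\bf neighbors}, if $\dim(p\vee q)=2$.

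For a vertex $p$, let $K/p$ be the image of $K$ in the quotient by $\bb Rp$. It is
a proper polyhedral cone whose faces correspond to the faces of $K$ containing
$p$. In particular, its vertices correspond bijectively to the neighbors of $p$.
The dual of $K/p$ is the facet of the dual cone $K^*$ on which $p$ vanishes. The
vertex $p$ is {\bf simple} if $K/p$ is simplicial.

A {\bf square} is a three dimensional cone with four vertices. These can be scaled
so that $d+d'=x+y$, and we then call $d,d'$ {\bf opposite}, and likewise $x,y$.

\begin{defn}
A cone is \emph{tame} if it is a direct sum of half-lines and squares.
\end{defn}

The dual of a tame cone is tame. The faces of a direct sum are the direct sums of
faces, so every face of a tame cone is tame. Two distinct vertices $p,q$ of a tame
cone fail to be adjacent exactly when they are opposite in a square summand, and
this summand is then $p\vee q$.

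A cone $K_0$ is a {\bf retract} of $K$ if there are linear maps $j$ and $\rho$
between the ambient spaces with $j(K_0)\subseteq K$, $\rho(K)\subseteq K_0$ and
$\rho\circ j=\mathrm{id}$. Taking adjoints shows that $K_0^*$ is then a retract of
$K^*$. The following observation was used by Aubrun, Lami and Palazuelos
\cite{ALP} to study entanglement between polyhedral cones.

\begin{lemma}\label{retract}
Every facet of $K$, and every cone $K/p$, is a retract of $K$.
\end{lemma}

\begin{proof}
Let $F=K\cap\ker\ell$ be a facet, where $\ell\in K^*$. Choose $u$ with $\ell(u)=1$
and $z$ in the relative interior of $F$, and set
$\rho(x)=x-\ell(x)u+t\ell(x)z$. This is a projection onto $\ker\ell$. When $t$ is
large it sends each of the finitely many vertices of $K$ into $F$. The second
claim follows by applying the first to $K^*$ and taking adjoints.
\end{proof}

\begin{defn}\label{critical}
A proper polyhedral cone $K$ is \emph{critical} if one of the following holds:
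\begin{itemize}
\item[(I)] $\dim K\ge4$, and there are two vertices that lie in no common facet;
\item[(II)] every vertex is simple, and there are three distinct vertices
$v_1,v_2,v_3$ such that $v_1$ is adjacent to neither $v_2$ nor $v_3$.
\end{itemize}
\end{defn}

\begin{thm}\label{reduction}
A proper polyhedral cone that is not tame has a critical retract.
\end{thm}

\begin{proof}
Replace the cone by a retract $K$ which is not tame and has the least possible
dimension $n$. By Lemma~\ref{retract}, all proper faces of $K$ and all cones $K/p$
are tame. We show that $K$ is critical. Clearly $n\ge3$. If $n=3$, then $K$ is the
cone over a polygon with at least five sides, and (II) holds. So assume that
$n\ge4$ and that (I) fails. Any two vertices then lie in a tame face, and hence
\begin{equation}\label{diag}
\parbox{0.8\textwidth}{if distinct vertices $p,q$ are not adjacent, then
$p\vee q$ is a square in which they are opposite.}
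\end{equation}

We first show that square summands of $K/p$ come from faces of $K$. Suppose that
$d,d',x,y$ are neighbors of $p$ whose images are the vertices of a square summand
of $K/p$, with $d,d'$ giving an opposite pair. After rescaling, $d+d'=x+y+tp$ for
some real $t$. These five vectors span a space of dimension four. If $t>0$ they
all lie in $d\vee d'$, and if $t<0$ they all lie in $x\vee y$. Both cases
contradict \eqref{diag}. Thus $t=0$, and by \eqref{diag},
\begin{equation}\label{lift}
d\vee d'=x\vee y\ \text{ is a square face of $K$ with vertices } d,d',x,y.
\end{equation}

We claim that every vertex is simple. Suppose that $p$ is not. Then $K/p$ has a
square summand, and we let $R$ be the face of $K$ given by \eqref{lift}. Let $U$ be
the span of $p$ and of those neighbors of $p$ that are not in $R$. Since
$p\notin\spn R$ and the image of $R$ is a summand of $K/p$, the ambient space is
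$\spn R\oplus U$. We will show that every vertex $c$ outside $R$ lies in $U$. Only
the case in which $c\neq p$ is not adjacent to $p$ needs an argument. In that case
$Q=p\vee c$ is a square, and we may write $p+c=b+d$, where $b$ and $d$ are neighbors
of $p$. If neither is in $R$, then $c\in U$. They cannot both be in $R$, because
$R$ is a face and $p\notin R$.

It remains to exclude the possibility that $d\in R$ and $b\notin R$. Name the
vertices of $R$ so that $d+d'=x+y$. The cone $K/p$ contains a square summand and
the further vertex given by $b$, so $n\ge5$. The images of $b,d,x$ generate a
three dimensional face of $K/p$. The corresponding face $G$ of $K$ has dimension
four and is therefore tame. It contains the square $Q$ and the vertex $x\notin Q$,
so $G=Q\oplus\bb R^+x$. In particular $x$ is adjacent to $b$, and in the same way
so is $y$. Thus $p,c,x,y$ are distinct neighbors of $b$, and
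\[
x+y=d+d'\equiv p+c+d' \pmod{\bb Rb}.
\]
Hence the smallest face of $K/b$ containing the images of $x$ and $y$ also contains
that of $p$. As $K/b$ is tame, this face is a square summand. Applying
\eqref{lift} at the vertex $b$ gives $p\in x\vee y=R$, which is false.

It follows that $K=R\oplus(K\cap U)$. The second summand is a proper face, so $K$
is tame. This contradiction proves the claim.

Every vertex now has exactly $n-1$ neighbors. If (II) failed, $K$ would have at
most $n+1$ vertices, and exactly $n+1$ because it is not simplicial. Some pair of
vertices would then be non-adjacent, and the square face given by \eqref{diag}
would carry the only linear relation among the vertices. So $K$ would be the
direct sum of a square and half-lines. Hence (II) holds.
\end{proof}

\section{Maximal positive maps}\label{s_max}

Let $V$ be an AOU space such that $V^+$ is polyhedral, with vertices
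$c_1,\dots,c_m$. A $*$-preserving linear map $\phi$ on $V$ is positive exactly
when $\phi(c_i)\ge0$ for all $i$. We scale the vertices of the dual cone $(V')^+$
to be states. These are the pure states of $V$. For a pure state $v$ we set
\[
J(v)=\{i: v(c_i)=0\}.
\]
This set indexes the facets of $(V')^+$ that contain $v$. The vectors $c_i$,
$i\in J(v)$, span the hyperplane $\ker v$ of $V_h$, and they form a basis of it
exactly when $v$ is simple.

\begin{defn}
A unital positive map $\phi:V\to B(H)$ is \emph{maximal} if $H$ reduces every
unital positive map $\psi:V\to B(H\oplus H_1)$ whose compression to $H$ is $\phi$.
A unital positive map $\phi:V\to M_k(A)$ is \emph{universally maximal} if
$\pi_k\circ\phi$ is maximal for every representation $\pi$ of $A$.
\end{defn}

By Theorem~\ref{ptt}, the first notion is maximality on $\OMAX(V)$ in the sense of
Dritschel and McCullough \cite{DM}. We shall verify it by examining the kernels of
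the operators $\phi(c_i)$, as is done for free spectrahedra in \cite{EHKM}.

We begin with a general construction. Fix distinct pure states $v_1,\dots,v_k$ and
an element $z\in V_h$ at which they take distinct values. Suppose that we are
given sets $I_r\subseteq J(v_r)$ such that
\begin{equation}\label{data}
(c_i)_{i\in I_r}\text{ is a basis of }\ker v_r
\quad\text{and}\quad I_r\cap J(v_s)\subseteq I_s\qquad(1\le r,s\le k).
\end{equation}
Let $I=\bigcup_r I_r$. For $i\in I$, put $Z_i=\{r:i\in I_r\}$, and note that
$Z_i=\{r:v_r(c_i)=0\}$. For $r\ne s$, set
\[
G_{r,s}=\spn_{\bb R}\big(\{e,z\}\cup\{c_i:i\in I_r\cap I_s\}\big).
\]
The vectors listed are linearly independent, because the $c_i$ are independent
and lie in $\ker v_r\cap\ker v_s$, while no nontrivial combination of $e$ and $z$
does. Choose complements $F_{r,s}=F_{s,r}$ of these subspaces in $V_h$.

Given a $C^*$-algebra $A$, let $\cl L$ be the Banach space of real linear maps
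from $V_h$ to $M_k(A)_h$, with respect to a fixed norm on $V_h$. We extend its
elements complex linearly to $V$. Define $\phi_0\in\cl L$ by
$\phi_0(x)=\diag(v_1(x)1,\dots,v_k(x)1)$. We call $\beta\in\cl L$ {\bf admissible}
if its diagonal entries are zero and $\beta_{r,s}$ vanishes on $G_{r,s}$ whenever
$r\ne s$.

\begin{lemma}\label{deform}
There is a constant $\kappa$ with the following property. For every admissible
$\beta$ of sufficiently small norm there exists $\gamma\in\cl L$, with
$\|\gamma\|\le\kappa\|\beta\|^2$, such that $\phi=\phi_0+\beta+\gamma$ satisfies:
\begin{itemize}
\item[(i)] $\phi(e)=1$, the $C^*$-algebra generated by $\phi(V)$ contains each
$E_{r,r}\otimes1$, and $\phi_{r,s}=\beta_{r,s}$ on $F_{r,s}$ for $r\neq s$;
\item[(ii)] if $i\in I$ and we write
$\phi(c_i)=\left(\begin{smallmatrix}X_i&B_i\\B_i^*&D_i\end{smallmatrix}\right)$
with respect to $Z_i$ and its complement, then $D_i$ is positive and invertible
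and $X_i=B_iD_i^{-1}B_i^*$, so that $\phi(c_i)\ge0$;
\item[(iii)] if $\phi$ is positive, then it is universally maximal.
\end{itemize}
(When $Z_i=\{1,\dots,k\}$, condition {\rm(ii)} means that $\phi(c_i)=0$.)
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closed subspace of those $\gamma\in\cl L$ for which
$\gamma(e)=0$ and each off-diagonal entry $\gamma_{r,s}$ vanishes at $z$ and on
$F_{r,s}$. Define
\[
L:\Gamma\to\bigoplus_{i\in I}M_{|Z_i|}(A)_h,\qquad
L\gamma=\Big(\big(\gamma_{r,s}(c_i)\big)_{r,s\in Z_i}\Big)_{i\in I}.
\]
For $\gamma\in\Gamma$, the entry $\gamma_{r,s}$ is determined by its values at the
$c_i$ with $i\in I_r\cap I_s$, both for $r=s$ and for $r\neq s$. These values are
subject to no condition other than self-adjointness of the matrices. Hence $L$ is
an isomorphism of Banach spaces.

For $\delta\in\cl L$ near $0$, let $R(\delta)=(B_iD_i^{-1}B_i^*)_{i\in I}$, where
the blocks are those of $(\phi_0+\delta)(c_i)$. At $\delta=0$ we have $B_i=0$, and
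$D_i$ is a diagonal matrix of strictly positive scalars. So there is a constant
$\kappa_1$ such that, near $0$,
\[
\|R(\delta)\|\le\kappa_1\|\delta\|^2,\qquad
\|R(\delta)-R(\delta')\|\le
\kappa_1\max\{\|\delta\|,\|\delta'\|\}\,\|\delta-\delta'\|.
\]
Since $\beta$ is admissible, the $Z_i$ corner of $(\phi_0+\beta)(c_i)$ is zero. The
equations in (ii) therefore read
\[
\gamma=L^{-1}R(\beta+\gamma).
\]
When $\|\beta\|$ is small, the right hand side is a strict contraction of the ball
$\{\gamma\in\Gamma:\|\gamma\|\le\|\beta\|\}$ into itself. Its fixed point satisfies
(ii) and $\|\gamma\|\le4\kappa_1\|L^{-1}\|\,\|\beta\|^2$.

The first and last assertions of (i) hold by the definition of $\Gamma$. The
matrix $\phi(z)$ is diagonal and its entries are close to the distinct scalars
$v_r(z)$. Hence each $E_{r,r}\otimes1$ is a continuous function of $\phi(z)$.

To prove (iii), represent $A$ on $H$, and suppose that
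\[
\psi(x)=\begin{pmatrix}\phi(x)&\eta(x)\\ \eta(x)^*&\ast\end{pmatrix},
\qquad x\in V_h,
\]
is unital and positive on $H^k\oplus H_1$. Then $\eta(e)=0$. Let
$\eta_1,\dots,\eta_k$ be the rows of $\eta$. For $i\in I$, the block row
$W_i=(1,\ -B_iD_i^{-1})$ satisfies $W_i\phi(c_i)=0$ by (ii). Since
$\psi(c_i)\ge0$, this forces $W_i\eta(c_i)=0$. As
$\|B_iD_i^{-1}\|=O(\|\beta\|)$, we obtain
\[
\|\eta_r(c_i)\|\le\kappa_2\|\beta\|\,\|\eta\|\qquad(i\in I_r).
\]
For each $r$, the vectors $e$ and $c_i$, $i\in I_r$, form a basis of $V_h$. Hence
$\|\eta\|\le\kappa_3\|\beta\|\,\|\eta\|$. The constants $\kappa_2$ and $\kappa_3$
depend on neither the representation nor $\psi$, so $\eta=0$ as soon as
$\kappa_3\|\beta\|<1$.
\end{proof}

At a simple vertex we can take $I_r=J(v_r)$. At other vertices some of the
inequalities $\phi(c_j)\ge0$ are not covered by Lemma~\ref{deform}, and we have to
choose $I_r$ so that they hold with room to spare. This is the purpose of the
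next lemma.

\begin{lemma}\label{generic}
Let $v,w$ be pure states with $J(v)\cap J(w)=\emptyset$, let $v(z)\ne w(z)$, and
let $Y$ be the space of real linear functionals on $V_h$ that vanish at $e$ and
$z$. For all $f$ in a dense open subset of $Y$, there is a linear functional $y$
on $\ker v$ such that
\begin{equation}\label{lp}
y(c_j)\ge\frac{f(c_j)^2}{w(c_j)}\qquad(j\in J(v)),
\end{equation}
and such that the $c_j$ for which equality holds form a basis of $\ker v$.
\end{lemma}

\begin{proof}
Consider a minimal linear dependence $\sum_{j\in T}\lambda_jc_j=0$, where
$T\subseteq J(v)$ and every $\lambda_j\neq0$. Define a polynomial on the real dual
of $V_h$ by
\[
q_T(f)=\sum_{j\in T}\lambda_j\frac{f(c_j)^2}{w(c_j)}.
\]
No two of the $c_j$ are proportional, so $T$ contains three distinct indices
$j_1,j_2,j_3$. By minimality, the values of $f$ at the $c_j$ with
$j\in T\setminus\{j_3\}$ are arbitrary, and they determine $f(c_{j_3})$. In these
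variables the coefficient of $f(c_{j_1})f(c_{j_2})$ in $q_T$ is
$2\lambda_{j_1}\lambda_{j_2}/(\lambda_{j_3}w(c_{j_3}))$. Thus $q_T\ne0$. Expanding
the squares and using the dependence, we find that $q_T(f+sv+tw)=q_T(f)$ for all
real $s,t$. Since $Y$, $v$ and $w$ span the dual of $V_h$, the polynomial $q_T$ does
not vanish identically on $Y$.

There are finitely many sets $T$. Let $f\in Y$ be a zero of none of the $q_T$. The
solutions of \eqref{lp} form a polyhedron. It contains the large multiples of $w$,
and it contains no line, so it has an extreme point $y$. The $c_j$ for which
equality holds at $y$ span $\ker v$. If their indices included one of the sets
$T$, we would have $q_T(f)=y(\sum_{j\in T}\lambda_jc_j)=0$. Hence they are linearly
independent.
\end{proof}

We can now encode two arbitrary operators in a maximal map.

\begin{prop}\label{two}
Suppose that $(V')^+$ is critical, and let $a,b$ be positive elements of a
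$C^*$-algebra $A$. Then for $k=2$ or $k=3$ there is a universally maximal map
$\phi:V\to M_k(A)$ such that the $C^*$-algebra generated by $\phi(V)$ contains
$E_{1,1}\otimes1$, $E_{1,1}\otimes a$ and $E_{1,1}\otimes b$.
\end{prop}

\begin{proof}
In both cases of Definition~\ref{critical} we apply Lemma~\ref{deform} to a map
$\beta$ of norm $O(\epsilon)$, where $\epsilon>0$ is small. If $c_j$ lies in the
kernel of none of the chosen states, then $\phi_0(c_j)$ is positive and invertible,
and so $\phi(c_j)\ge0$. Write $\cl A$ for the $C^*$-algebra generated by $\phi(V)$.

Suppose first that (II) holds. Take the states $v_1,v_2,v_3$ given there and let
$I_r=J(v_r)$, so that \eqref{data} is satisfied. For $s=2,3$, the face
$v_1\vee v_s$ has dimension at least three and annihilates the $c_i$ with
$i\in I_1\cap I_s$. Hence $\dim G_{1,s}\le2+(\dim V-3)<\dim V$. Choose real
functionals $f_s$ vanishing on $G_{1,s}$ and vectors $x_s\in F_{1,s}$ with
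$f_s(x_s)=1$, and set
\[
\beta(x)=\epsilon\begin{pmatrix}
0&f_2(x)a^{1/2}&f_3(x)b^{1/2}\\
f_2(x)a^{1/2}&0&0\\
f_3(x)b^{1/2}&0&0\end{pmatrix}.
\]
The resulting map $\phi$ is positive, since every index in some $J(v_r)$ belongs to
$I$. It is therefore universally maximal. By Lemma~\ref{deform}(i), we may cut
$\phi(x_2)$ and $\phi(x_3)$ by the diagonal projections to see that $\cl A$
contains $E_{1,2}\otimes a^{1/2}$ and $E_{1,3}\otimes b^{1/2}$. Multiplying these
by their adjoints gives the required elements.

Now suppose that (I) holds, and let $v_1,v_2$ be pure states with
$J(v_1)\cap J(v_2)=\emptyset$. The space $Y$ of Lemma~\ref{generic} has dimension
$\dim V-2\ge2$. Choose a nonzero $f\in Y$ to which that lemma applies both for
$(v,w)=(v_1,v_2)$ and for $(v,w)=(v_2,v_1)$. Let $y_1,y_2$ be the resulting
functionals, and let $I_1,I_2$ be the sets of indices at which equality holds.
Then \eqref{data} is satisfied and $G_{1,2}=\spn_{\bb R}\{e,z\}$. Choose $g\in Y$
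independent of $f$, and define $\beta$ by
\[
\beta_{1,2}(x)=\epsilon f(x)1+\epsilon^2g(x)(a+ib),\qquad
\beta_{2,1}(x)=\beta_{1,2}(x)^*\qquad(x\in V_h).
\]
The map $\phi$ of Lemma~\ref{deform} has $\phi_{1,2}=\beta_{1,2}$, because
$\gamma_{1,2}$ vanishes at $e$, at $z$ and on $F_{1,2}$.

For $j\in J(v_1)$ we have $\phi_{2,2}(c_j)=v_2(c_j)1+O(\epsilon^2)$ with
$v_2(c_j)>0$. Hence
\begin{equation}\label{schur}
\phi_{1,2}(c_j)\,\phi_{2,2}(c_j)^{-1}\phi_{2,1}(c_j)
=\epsilon^2\frac{f(c_j)^2}{v_2(c_j)}\,1+O(\epsilon^3).
\end{equation}
When $j\in I_1$, the left hand side equals $\phi_{1,1}(c_j)$ by
Lemma~\ref{deform}(ii). Thus
$\phi_{1,1}(x)=\epsilon^2y_1(x)1+O(\epsilon^3)$ for $x$ in a basis of $\ker v_1$,
and so for each $x\in\ker v_1$. If $j\in J(v_1)\setminus I_1$, it follows from
\eqref{schur} that the Schur complement of $\phi_{2,2}(c_j)$ in $\phi(c_j)$ is
\[
\epsilon^2\Big(y_1(c_j)-\frac{f(c_j)^2}{v_2(c_j)}\Big)1+O(\epsilon^3).
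\]
The number in parentheses is strictly positive, so $\phi(c_j)\ge0$ for small
$\epsilon$. The indices in $J(v_2)\setminus I_2$ are treated in the same way. Thus
$\phi$ is positive, and hence universally maximal. Since $f$ and $g$ are
independent, $\cl A$ contains $E_{1,2}\otimes1$ and $E_{1,2}\otimes(a+ib)$. It
therefore contains $E_{1,1}\otimes(a+ib)$, together with its real and imaginary
parts.
\end{proof}

\begin{cor}\label{finite}
Suppose that $(V')^+$ is critical, and let $F$ be a finite subset of a
$C^*$-algebra $A$. Then there exist $n$ and a universally maximal map
$\phi:V\to M_n(A)$ such that the $C^*$-algebra generated by $\phi(V)$ contains
$E_{1,1}\otimes f$ for every $f\in F$.
\end{cor}

\begin{proof}
We may assume that $F=\{f_1,\dots,f_l\}$ consists of hermitian elements. In
$M_l(A)$, let
\[
a=\sum_{r=1}^l rE_{r,r}\otimes1,\qquad
b=t1+\sum_{r=1}^lE_{r,r}\otimes f_r
+\sum_{r=1}^{l-1}(E_{r,r+1}+E_{r+1,r})\otimes1,
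\]
with $t$ so large that $b\ge0$. The $C^*$-algebra generated by $1,a,b$ contains the
diagonal matrix units, hence all the matrix units, and hence every
$E_{1,1}\otimes f_r$. Now apply Proposition~\ref{two} to $M_l(A)$.
\end{proof}

\section{Comparison of tensor products}\label{s_tensor}

We first dispose of the tame cones. For the square the following facts are known
(see \cite{FKPT}, \cite{Ka2} and \cite{Ne1}), and we include the short argument.

\begin{prop}\label{tame}
If $V^+$ is tame, then $\OMAX(V)$ is $2$-subhomogeneous and every positive map
from $V$ into a $C^*$-algebra is nuclear.
\end{prop}

\begin{proof}
Suppose first that $V^+$ is a square, and write its vertices as $u\pm h_1$,
$u\pm h_2$. Let $\cl D=C^*(\bb Z_2*\bb Z_2)$, with canonical generators $g_1,g_2$.
This algebra is nuclear and embeds into $M_2(C(\bb T))$. The map $\iota:V\to\cl D$
given by $\iota(u)=1$ and $\iota(h_i)=g_i$ is positive.

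Let $\phi:V\to A$ be positive, with $\phi(u)$ invertible. The elements
$t_i=\phi(u)^{-1/2}\phi(h_i)\phi(u)^{-1/2}$ are hermitian contractions, so there is
a $*$-homomorphism $\pi:\cl D\to M_2(A)$ with
\[
\pi(g_i)=\begin{pmatrix}t_i&(1-t_i^2)^{1/2}\\(1-t_i^2)^{1/2}&-t_i\end{pmatrix}.
\]
Then $\phi=\theta\circ\iota$, where
$\theta(y)=\phi(u)^{1/2}\pi(y)_{1,1}\phi(u)^{1/2}$ is completely positive. Since
$\cl D$ is nuclear, so is $\phi$. Every positive map is a limit of maps of this
kind and is therefore nuclear. Taking for $\phi$ a unital complete order embedding
of $\OMAX(V)$ into some $B(H)$, we also see that $\iota$ is a complete order
embedding of $\OMAX(V)$.

Both statements are trivial for a half-line. For a direct sum, the projections
onto the summands and the inclusions of the summands are positive, and hence
completely positive for the maximal structures. It follows that every positive
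map on $V$ is a sum of nuclear maps, and that the direct sum $\iota$ of the
embeddings of the summands is a complete order embedding into some $M_2(C(X))$.
Conjugation by $\iota(e)^{-1/2}$ makes it unital.
\end{proof}

For the remaining cones we combine Corollary~\ref{finite} with an extension
argument that goes back to Lance (see \cite[\S3.6]{BO}). Maximality takes the
place of the multiplicative domain in that argument.

\begin{lemma}\label{trick}
Suppose that $(V')^+$ is critical, and let $A,B\subseteq B(H)$ be commuting
$C^*$-algebras. Assume that, for every $n$ and every unital positive map
$\phi:V\to M_n(A)$, the map $x\otimes b\mapsto\phi(x)(I_n\otimes b)$ is completely
positive on $\OMAX(V)\otimes_{\min}B$. Then there is a unital completely positive
map $\Phi:B(H)\to A'$ that fixes $B$.
\end{lemma}

\begin{proof}
Let $F\subseteq A$ be finite, and take $\phi$ as in Corollary~\ref{finite}. Realize
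$\OMAX(V)$ inside $B(H_0)$. By Arveson's extension theorem, the map in the
statement extends to a unital completely positive map from
$B(H_0)\otimes_{\min}B(H)$ to $B(H^n)$. By Stinespring's theorem, this extension is
the compression to $H^n$ of a representation $\pi$ on a larger space. The map
$x\mapsto\pi(x\otimes1)$ on $V$ is unital and positive and compresses to $\phi$.
Since $\phi$ is maximal, $H^n$ reduces this map. Therefore
\[
\Psi(T)=P_{H^n}\,\pi(1\otimes T)|_{H^n}
\]
commutes with $\phi(V)$ for every $T\in B(H)$. Also, $\Psi(b)=I_n\otimes b$ for
$b\in B$.

Let $\Phi_F(T)$ be the $(1,1)$-entry of $\Psi(T)$. Then $\Phi_F$ is unital and
completely positive and fixes $B$. Since $\Psi(T)$ commutes with
$E_{1,1}\otimes f$, the operator $\Phi_F(T)$ commutes with $f$ for each $f\in F$.
Any cluster point of the net $(\Phi_F)$ in the topology of pointwise weak*
convergence has the required properties.
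\end{proof}

\begin{thm}\label{detect}
Let $V$ be a finite dimensional AOU space whose cone is polyhedral and not tame,
and let $A$ be a unital $C^*$-algebra.
\begin{itemize}
\item[(i)] $\OMIN(V)\otimes_{\min}A=\OMIN(V)\otimes_{\max}A$ if and only if $A$ is
nuclear.
\item[(ii)] $\OMAX(V)\otimes_{\min}A=\OMAX(V)\otimes_{\max}A$ if and only if $A$ has
the WEP.
\end{itemize}
\end{thm}

\begin{proof}
The hypothesis is unchanged when $V$ is replaced by $V'$, so it is enough to prove
(i) for $\OMIN(V')$. By Theorem~\ref{reduction}, the cone $(V')^+$ has a critical
retract. Taking adjoints, we obtain an AOU space $V_0$ with $(V_0')^+$ critical,
and positive maps $j:V_0\to V$ and $\rho:V\to V_0$ with $\rho\circ j=\mathrm{id}$.
By Theorem~\ref{ptt}, these maps are completely positive for the maximal
structures. Let $A\subseteq B(H)$ be the universal representation.

(i) If $A$ is nuclear, then every positive map from $V$ to $M_n(A)$ is nuclear, and
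Lemma~\ref{nucl} gives the equality. Conversely, assume the equality. Let
$\phi:V_0\to M_n(A)$ be positive. Then $\phi\circ\rho$ is nuclear by
Lemma~\ref{nucl}, and hence so is $\phi=(\phi\circ\rho)\circ j$. By
Lemma~\ref{product}, we may apply Lemma~\ref{trick} to $V_0$ and the algebras $A$
and $B=A'$. This yields a unital completely positive projection of $B(H)$ onto
$A'$. Thus $A'$ is injective, so $A^{**}=A''$ is injective and $A$ is nuclear.

(ii) The system $\OMIN(V')$ lies in a commutative $C^*$-algebra and is therefore
exact. By Theorems~\ref{ptt} and~\ref{known}, $\OMAX(V)$ has the lifting property,
and the equality holds whenever $A$ has the WEP. Conversely, assume the equality.
Applying $j\otimes\mathrm{id}$ and then $\rho\otimes\mathrm{id}$, we see that it
also holds for $V_0$. If $\phi:V_0\to M_n(A')$ is unital and positive, then
$x\otimes a\mapsto\phi(x)(I_n\otimes a)$ is completely positive on the maximal
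tensor product, and hence on the minimal one. Lemma~\ref{trick}, applied to the
algebras $A'$ and $A$ in this order, gives a unital completely positive map
$B(H)\to A''$ that fixes $A$.
\end{proof}

The following theorem collects our conclusions. The equivalence of its first three
statements is the conjecture of \cite{Ne1}.

\begin{thm}\label{main}
Let $V$ be a finite dimensional AOU space with a polyhedral cone. The following
are equivalent:
\begin{itemize}
\item[(i)] $V^+$ is a direct sum of half-lines and squares;
\item[(ii)] $\OMAX(V)$ is $2$-subhomogeneous;
\item[(iii)] $\OMAX(V)$ is subhomogeneous;
\item[(iv)] $\OMAX(V)$ is exact;
\item[(v)] $\OMIN(V)$ has the lifting property;
\item[(vi)] $\OMIN(V)\otimes_{\min}A=\OMIN(V)\otimes_{\max}A$ for every unital
$C^*$-algebra $A$;
\item[(vii)] $\OMAX(V)\otimes_{\min}A=\OMAX(V)\otimes_{\max}A$ for every unital
$C^*$-algebra $A$.
\end{itemize}
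\end{thm}

\begin{proof}
Recall that (i) holds for $V$ if and only if it holds for $V'$. By
Proposition~\ref{tame}, (i) implies (ii). Clearly (ii) implies (iii), and (iii)
implies (iv) by Theorem~\ref{known}(i).

If (v) holds, then Theorem~\ref{known}(ii) shows that the two tensor products of
$\OMIN(V)$ with $B(\ell^2)$ agree. As $B(\ell^2)$ is not nuclear,
Theorem~\ref{detect}(i) gives (i). By Theorems~\ref{ptt} and~\ref{known}(i),
statement (iv) for $V$ is equivalent to statement (v) for $V'$. It follows that
(i)--(v) are all equivalent.

Assume (i). Proposition~\ref{tame} and Lemma~\ref{nucl}, applied to $V'$, give (vi).
If $\phi:\OMAX(V)\to B(H)$ and $\sigma:A\to B(H)$ are completely positive with
commuting ranges, then $\phi$ is nuclear as a map into $\sigma(A)'$. By
Lemma~\ref{product}, $\phi\cdot\sigma$ is completely positive on the minimal tensor
product. This proves (vii). Finally, each of (vi) and (vii) implies (i), by
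Theorem~\ref{detect} with $A=C^*_r(\bb F_2)$.
\end{proof}

\begin{cor}\label{subsys}
An operator subsystem $\cl S$ of $\ell^\infty_m$ has the lifting property if and
only if its positive cone is tame. When the cone is not tame, the unital
$C^*$-algebras $A$ with $\cl S\otimes_{\min}A=\cl S\otimes_{\max}A$ are exactly the
nuclear ones.
\end{cor}

\begin{proof}
The cone of $\cl S$ is defined by $m$ linear inequalities. Every state of $\cl S$
extends to $\ell^\infty_m$, and so is a convex combination of the coordinate
functionals. Hence $\cl S=\OMIN(\cl S)$, and Theorems~\ref{detect}
and~\ref{main} apply.
\end{proof}

\begin{remark}
A proper cone with at most four facets is tame, so every operator subsystem of
$\ell^\infty_4$ has the lifting property. On the other hand, let
$\omega=e^{2\pi i/5}$ and $N=\diag(1,\omega,\omega^2,\omega^3,\omega^4)$. The state
space of $\spn\{I,N,N^*\}$ is a pentagon. Thus this three dimensional subsystem of
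$\ell^\infty_5$ fails the lifting property and detects nuclearity.
\end{remark}

\section{Matrix ranges and compact perturbations}\label{s_range}

For an element $T$ of a $C^*$-algebra, the {\bf $n$-th matrix range} $W_n(T)$ is the
set of images of $T$ under unital completely positive maps into $M_n$. By a theorem
of Arveson \cite{Ar}, we have $W_n(T)\subseteq W_n(S)$ for all $n$ if and only if
there is a unital completely positive map on $\spn\{1,S,S^*\}$ sending $S$ to $T$.

Let $H$ be separable and infinite dimensional, and write $\dot T$ for the image of
$T\in B(H)$ in the Calkin algebra. Smith and Ward \cite{SW} proved that for each
fixed $n$ there is a compact operator $X$ with $W_n(T+X)=W_n(\dot T)$. The
Smith--Ward problem asks whether one $X$ can serve for all $n$. The answer is
negative \cite{Sc,Ha}, and the connection with the lifting property of three
dimensional operator systems is explained in \cite{Ka1}. Our results show that
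counterexamples occur as soon as the essential matrix range is that of a normal
matrix with five eigenvalues in convex position.

\begin{thm}\label{sw}
Let $N\in M_m$ be normal. The following are equivalent:
\begin{itemize}
\item[(i)] whenever $T\in B(H)$ satisfies $W_n(\dot T)=W_n(N)$ for all $n$, there is
a compact operator $X$ such that $W_n(T+X)=W_n(N)$ for all $n$;
\item[(ii)] the convex hull of the spectrum of $N$ has at most four extreme points.
\end{itemize}
\end{thm}

\begin{proof}
Let $\cl S=\spn\{I,N,N^*\}$, which we may regard as a subsystem of
$\ell^\infty_m$. Its state space is the convex hull of the spectrum of $N$. By
Corollary~\ref{subsys}, (ii) holds if and only if $\cl S$ has the lifting property.

Assume (ii), and let $T$ be as in (i). The map sending $N$ to $\dot T$ is unital and
completely positive on $\cl S$, so it has a unital completely positive lift $\psi$.
Then $X=\psi(N)-T$ is compact, and
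\[
W_n(T+X)\subseteq W_n(N)=W_n(\dot T)\subseteq W_n(T+X).
\]

Now assume that (ii) fails. By Theorem~\ref{known}(iii), there is a unital
completely positive map $\phi$ from $\cl S$ into the Calkin algebra that has no
unital completely positive lift. Choose $R\in B(H)$ with $\dot R=\phi(N)$, and let
$T=R\oplus(N\otimes I_H)$, acting on $H\oplus H^m\cong H$. The map sending $N$ to
$\dot T$ is unital and completely positive, and compression to the second summand
provides a completely positive inverse. Hence $W_n(\dot T)=W_n(N)$ for all $n$.
Suppose that $X$ is compact and $W_n(T+X)=W_n(N)$ for all $n$. Then there is a
unital completely positive map on $\cl S$ sending $N$ to $T+X$, and its compression
to the first summand is a lift of $\phi$. This is a contradiction.
\end{proof}

We have used in an essential way that the cone has finitely many extreme rays, and
Theorem~\ref{main} does not extend verbatim to other cones. For example, the
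subsystem $\spn\{1,z,\overline z\}$ of $C(\bb T)$ has the lifting property, because
contractions lift to contractions and have unitary dilations. In the opposite
direction, Netzer \cite{Ne2} has shown that $\OMAX(M_k)$ is not subhomogeneous for
any $k\ge2$. We close with two questions that our methods leave open.

\begin{prob}
Describe all finite dimensional AOU spaces $V$ for which $\OMIN(V)$ has the lifting
property.
\end{prob}

\begin{prob}
Let $V$ be a finite dimensional AOU space such that $\OMIN(V)$ fails the lifting
property. Must $\OMIN(V)$ detect nuclearity, as it does in the polyhedral case?
\end{prob}

\end{document}
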